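# The crystal embedding theorem without the grand loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the crystal embedding theorem $B(\infty)\hookrightarrow B(\infty)\otimes B_i$ of Jeong, Kang, Kashiwara and Shin for quantum generalized Kac–Moody algebras. The proof consists of a rank-one computation and one induction inside $U_q^-(\mathfrak g)$. It assumes no result of crystal basis theory: the existence of $B(\infty)$ comes out of the same induction.

## 1. The theorem

### Notation

As in [JKKS], let $(a_{ij})_{i,j\in I}$ be a symmetrizable, even, integral Borcherds–Cartan matrix on a finite or countable set $I$. Write $s_ia_{ij}=s_ja_{ji}$ with $s_i\in\mathbb Z_{>0}$, and put $q_i=q^{s_i}$. An index $i$ is *real* if $a_{ii}=2$ and *imaginary* if $a_{ii}\le0$.

The $\mathbb Q(q)$-algebra $U=U_q^-(\mathfrak g)$ has generators $f_i$ of weight $-\alpha_i$ and degree $1$. Its relations are the quantum Serre relations for real $i$, and $f_if_j=f_jf_i$ when $a_{ij}=0$. We work with weight vectors throughout and write $\operatorname{wt}_ix=\langle h_i,\operatorname{wt}x\rangle$. Let $*$ be the anti-involution fixing every $f_i$. Let $E_i$ be the usual operator $e_i'$, determined by

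$$E_if_j=\delta_{ij},\qquad E_i(xy)=(E_ix)y+q_i^{\operatorname{wt}_ix}\,x\,E_iy. \tag{1}$$

The operator $E_i$ is locally nilpotent. If $E_ix=0$ and $s\geq 1$, then $E_i(f_i^sx)$ is a nonzero scalar times $f_i^{s-1}x$. Hence every subspace $M$ stable under $E_i$ and left multiplication by $f_i$ has a *string decomposition*

$$M=\bigoplus_{s\ge0}f_i^{(s)}(M\cap\ker E_i). \tag{2}$$

Here $f_i^{(s)}=f_i^s/[s]_i!$ for real $i$, and $f_i^{(s)}=f_i^s$ for imaginary $i$. The Kashiwara operators $\tilde f_i$ and $\tilde e_i$ raise and lower $s$ by one, with $\tilde e_i=0$ on $\ker E_i$. Thus $\tilde e_i\tilde f_i=1$.

Let $A\subset\mathbb Q(q)$ be the local ring at $q=0$. Let $W$ be the set of vectors $\tilde f_{j_1}\cdots\tilde f_{j_n}1$, let $L=L(\infty)$ be its $A$-span, and let $B=B(\infty)$ be its image in $L/qL$. A bar denotes reduction modulo $qL$. Since $\tilde f_jU=f_jU$, the lattice $L$ spans $U$. Its weight spaces are finitely generated, and Nakayama's lemma is always applied one weight at a time.

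On $B$, put $\varepsilon_j(b)=\max\{s:\tilde e_j^sb\ne0\}$ for real $j$, and $\varepsilon_j(b)=0$ for imaginary $j$. On the elementary crystal $B_i=\{b_i(-l):l\ge0\}$, put

$$\varepsilon_j(b_i(-l))=\begin{cases}-\infty&j\ne i,\\ l&j=i\text{ real},\\ 0&j=i\text{ imaginary}.\end{cases}$$

In every crystal, $\varphi_j=\varepsilon_j+\operatorname{wt}_j$. The element $c\otimes b_i(-l)$ of $B\otimes B_i$ has weight $\operatorname{wt}c-l\alpha_i$, and

$$\varepsilon_j(c\otimes b_i(-l))=\max\bigl(\varepsilon_j(c),\ \varepsilon_j(b_i(-l))-\operatorname{wt}_jc\bigr),$$

$$\tilde f_j(c\otimes b_i(-l))=\begin{cases}\tilde f_jc\otimes b_i(-l)&\text{if }\varphi_j(c)>\varepsilon_j(b_i(-l)),\\ c\otimes b_i(-l-1)&\text{otherwise.}\end{cases} \tag{3}$$

The operator $\tilde e_j$ inverts $\tilde f_j$ on its image and is $0$ elsewhere. This is the rule of [JKKS]. Indeed, put $\delta=\varphi_j(c)-\varepsilon_j(b_i(-l))$ and invert (3). For real $j$, the inverse acts on the left factor if $\delta\ge0$ and on the right factor if $\delta<0$. For imaginary $j$, it acts on the left if $\delta>-a_{jj}$, on the right if $\delta\le0$, and is zero in between.

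A *strict embedding* is an injection that preserves $\operatorname{wt},\varepsilon_j,\varphi_j$ and commutes with all $\tilde e_j,\tilde f_j$.

> **Theorem.**
>
> **(a)** $(L,B)$ is a crystal basis: $\tilde e_iL\subset L$, the set $B$ is a basis of $L/qL$, and each $b\in B$ satisfies $\tilde e_ib=0$ or $b\in\tilde f_iB$. Moreover, $L^*=L$ and $B^*=B$.
>
> **(b)** For every $i\in I$ there is a unique strict embedding $\Psi_i\colon B\to B\otimes B_i$.

Part (b) is the crystal embedding theorem [JKKS, Theorem 3.1], in full generality.

### Earlier proofs and what is new

In the Kac–Moody case the theorem is due to Kashiwara [K91, K93]. In the present generality, the crystal basis was constructed in [JKK], part (b) was proved in [JKKS], and $B^*=B$ is due to Lamprou [La].

The simplest earlier proof of (b) that I know is that of [JKKS], which follows [K93] and is also the method of [FKKT]. Its final deduction is short, but it starts from:

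- the crystal bases of $U$ and of all the modules $V(\lambda)$;
- the tensor product theorem and the embeddings $B(\lambda+\mu)\to B(\lambda)\otimes B(\mu)$;
- the comparison maps $B(\lambda)\to B(\infty)$ of [JKKS, Proposition 2.9].

These inputs rest on complete reducibility and on the *grand loop*, which in [JKK] is a simultaneous induction on fifteen statements. The geometric and combinatorial models of [KKS, SS] do not bypass this, since they are identified with $B(\infty)$ by means of the embedding theorem.

The proof in §§2–5 uses none of these inputs. The only representation theory it needs is that of finite-dimensional $U_q(\mathfrak{sl}_2)$-modules. The new point is that formula (3) drives its own induction. Proved in degree $n$, it shows that the lattices built from the left and from the right agree in degree $n+1$, and this is what is needed to continue.

Several ingredients are borrowed. The use of left and right operators together comes from [K93]; see also [TW, SS]. The $\mathfrak{sl}_2$-action in Lemma 2 is standard; compare [Lu, Ch. 38]. Lemma 3 is a limiting form of the $\mathfrak{sl}_2$ tensor product rule, and its proof uses the idea of detecting a lattice by a bilinear form [K91]. All of these are proved below in the form needed.

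## 2. Left and right operators

Let $E_i^*,\tilde e_i^*,\tilde f_i^*$ be the conjugates of $E_i,\tilde e_i,\tilde f_i$ by $*$, and put $Y_i=\ker E_i^*$. Then

$$E_i^*(xy)=xE_i^*y+q_i^{\operatorname{wt}_iy}(E_i^*x)y,\qquad U=\bigoplus_{l\ge0}Y_if_i^{(l)},$$

and $\tilde f_i^*,\tilde e_i^*$ raise and lower $l$.

**Lemma 1.** *$E_j$ commutes with $E_i^*$ for all $i,j$. If $j\ne i$, then $\tilde e_j$ and $\tilde f_j$ commute with $E_i^*$ and with right multiplication by $f_i$, hence also with $\tilde e_i^*$ and $\tilde f_i^*$.*

*Proof.* The two Leibniz rules and $q_i^{a_{ij}}=q_j^{a_{ji}}$ give
$$[E_j,E_i^*](f_kx)=q_j^{-a_{jk}}f_k\,[E_j,E_i^*]x.$$
So the commutator vanishes, by induction on degree. For $j\ne i$, both $E_i^*$ and right multiplication by $f_i$ commute with $E_j$ and with left multiplication by $f_j$. They therefore respect the $j$-string decomposition. ∎

When $i$ is fixed, we drop it from $f_i,E_i,Y_i,\tilde e_i,\tilde f_i,[s]_i$ and write $v=q_i$. Define

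$$Dy=fy-v^{\operatorname{wt}_iy}\,yf.$$

For $y\in Y$ we have $E^*(fy)=v^{\operatorname{wt}_iy}y$ and $E^*(yf)=y$. Thus $DY\subset Y$. Also $EY\subset Y$, by Lemma 1.

**Lemma 2.** *Let $i$ be real, and put $D^{(k)}=D^k/[k]!$. If $0\neq u\in Y\cap\ker E$ and $m=\operatorname{wt}_iu$, then $m\ge0$, the vector $D^{(k)}u$ is nonzero exactly for $0\le k\le m$, and*
$$ED^{(k)}u=v^{1-k}(1-v^{2(m-k+1)})D^{(k-1)}u.$$
*Every $y\in Y$ is a sum $\sum_kD^{(k)}u_k$ with $u_k\in Y\cap\ker E$, where $u_k=0$ unless $k\le\operatorname{wt}_iu_k$.*

*Proof.* Put $Ky=v^{\operatorname{wt}_iy}y$. Formula (1) gives $ED=v^{-2}DE+1-K^2$. Hence $-K^{-1}E/(v-v^{-1})$, $D$ and $K$ satisfy the relations of the generators $e,f,K$ of $U_v(\mathfrak{sl}_2)$.

Iterating the Serre relation gives $f^Nf_j\in Uf^{N+a_{ij}}$ for $j\ne i$ and $N\ge-a_{ij}$. So for $y\in Y$ and large $N$ we have $f^Ny\in Uf$, and therefore $D^Ny\in Y\cap Uf=0$. Thus $Y$ is a sum of finite-dimensional $U_v(\mathfrak{sl}_2)$-modules.

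These are direct sums of simple modules with bases $u,Du,\dots,D^{(m)}u$, where $eu=0$, $Ku=v^mu$ and $eD^{(k)}u=[m-k+1]D^{(k-1)}u$ [Ja, Ch. 2]. This is the assertion. ∎

## 3. The rank-one computation

Let $i$ be real, let $0\ne u\in Y\cap\ker E$, and let $m=\operatorname{wt}_iu$. Write $a_+=\max(a,0)$. For $0\le k\le m$ and $l\ge0$, put

$$z_{k,l}=(D^{(k)}u)f^{(l)},\qquad \sigma(k,l)=k+(k+l-m)_+.$$

The $z_{k,l}$ are linearly independent. Let $\Lambda=\Lambda(u)$ be their $A$-span, and set $z_{k,l}=0$ for other indices. Note that $\tilde f^*z_{k,l}=z_{k,l+1}$ for $l\ge0$.

**Lemma 3.** *We have $\tilde f\Lambda\subset\Lambda$. Modulo $q\Lambda$,*

$$z_{k,l}\equiv f^{(\sigma(k,l))}x\quad\text{for some }x\in\Lambda\cap\ker E, \tag{4}$$

$$\tilde fz_{k,l}\equiv\begin{cases}z_{k+1,l}&\text{if }k+l<m,\\ z_{k,l+1}&\text{if }k+l\ge m.\end{cases} \tag{5}$$

*Proof.* The definition of $D$, formula (1) and Lemma 2 give

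$$\begin{aligned}fz_{k,l}&=[k+1]\,z_{k+1,l}+v^{m-2k}[l+1]\,z_{k,l+1},\\ Ez_{k,l}&=v^{1-k}(1-v^{2(m-k+1)})\,z_{k-1,l}+v^{m-2k-l+1}z_{k,l-1}.\end{aligned} \tag{6}$$

So $M=\mathbb Q(q)\Lambda$ has the decomposition (2), with summands $M^s=f^{(s)}(M\cap\ker E)$.

Note that $v^{r-1}[r]\in1+qA$. Define a symmetric bilinear form on $M$ by making the $z_{k,l}$ orthogonal, with

$$(z_{k,l},z_{k,l})=\prod_{r=1}^k\frac{1-v^{2(m-r+1)}}{v^{r-1}[r]}\ \prod_{r=1}^l\frac1{v^{r-1}[r]}\ \in\ 1+qA.$$

By (6), $(fx,x')=(x,Ex')$, so the $M^s$ are mutually orthogonal. For $x\in M^s$ we have $fx=[s+1]\tilde fx$ and $E\tilde fx=v^{-s}x$. Hence $(\tilde fx,\tilde fx)=(x,x)/(v^s[s+1])$.

If $x\in q^r\Lambda\setminus q^{r+1}\Lambda$, the lowest term of $(x,x)$ is a positive multiple of $q^{2r}$. Thus $\Lambda=\{x:(x,x)\in A\}$. Since positive lowest terms cannot cancel, $\Lambda=\bigoplus_s(\Lambda\cap M^s)$. It follows that $x\in\Lambda$ if and only if $\tilde fx\in\Lambda$.

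Let $M_d$ be the span of the $z_{k,l}$ with $k+l=d$. By (2),
$$\dim(M_d\cap\ker E)=\dim M_d-\dim M_{d-1},$$
which is $1$ for $0\le d\le m$ and $0$ for $d>m$. Put $t=(d-m)_+$. The reduction of $\Lambda\cap M_d$ modulo $q$ is then an orthogonal sum of lines $H^t,\dots,H^d$, where $H^s$ comes from $M^s$.

Fix $k+l=d$, and put $\sigma=\sigma(k,l)=t+k$. Write $z_{k,l}=\sum_sx_s$ with $x_s\in\Lambda\cap M^s$. By (6),

$$\sum_sv^\sigma[s+1]\,\tilde fx_s=v^\sigma fz_{k,l}\equiv v^{(d-m)_+}z_{k+1,l}+v^{(m-d)_+}z_{k,l+1}. \tag{7}$$

This vector lies in $\Lambda$, so $x_s\in q\Lambda$ for $s>\sigma$. Hence the class of $z_{k,d-k}$ lies in $H^t+\dots+H^{t+k}$. These classes are orthonormal, so induction on $k$ shows that the class of $z_{k,d-k}$ spans $H^{t+k}$. This proves (4).

Now take the $M^{\sigma+1}$-component of (7). On the left it is congruent to $\tilde fx_\sigma\equiv\tilde fz_{k,l}$. On the right, by (4), it is congruent to $z_{k+1,l}$ if $d<m$, and to $z_{k,l+1}$ if $d\ge m$. This proves (5). ∎

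## 4. The induction

**Proposition 4.** *The following hold in every degree.*

- **(A)** *$L^*=L$ and $B^*=B$.*
- **(S)** *For each $i$, every $b\in B$ has a representative $yf_i^{(l)}$ with $y\in L\cap Y_i$ and $\bar y\in B$.*

*Proof.* Degree $0$ is trivial. Assume (A) and (S) in degrees at most $n$.

**Step 1: consequences in degrees at most $n$.** Within this range, $\tilde f_i^*$ preserves $L$ and $B$, by (A). The representatives in (S) generate $L$, by Nakayama's lemma. So $\tilde e_i^*$ preserves $L$.

Applying $*$, we see that $\tilde e_i$ preserves $L$, and that every $c\in B$ has a representative

$$f_i^{(k)}x,\qquad x\in L\cap\ker E_i,\quad\bar x\in B. \tag{8}$$

Since $\tilde e_j\tilde f_j=1$ for all $j$, we have $0\notin B$. Thus $k=\varepsilon_i(c)$ in (8) when $i$ is real. Finally, if all $x_s\in\ker E_i$, then

$$\sum_sf_i^{(s)}x_s\in qL\quad\Longrightarrow\quad\text{every }x_s\in qL, \tag{9}$$

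because the operator $(1-\tilde f_i\tilde e_i)\tilde e_i^s$ extracts $x_s$.

**Step 2: formula (3).** Put $\widehat L=L+L^*$, and let $\equiv$ denote congruence modulo $q\widehat L$. In degrees at most $n$ we have $\widehat L=L$, and all $\tilde f_j,\tilde f_j^*$ map this part into $\widehat L$.

Let $yf_i^{(l)}$ be a representative of degree $n$ as in (S), and put $c=\bar y$. We claim that, for every $j$,

$$\tilde f_j\bigl(yf_i^{(l)}\bigr)\equiv\begin{cases}y'f_i^{(l)}\ \text{ for some }y'\in Y_i\text{ with }y'\equiv\tilde f_jy,&\text{if }\varphi_j(c)>\varepsilon_j(b_i(-l)),\\[2pt] yf_i^{(l+1)},&\text{otherwise.}\end{cases} \tag{10}$$

*Case $j\ne i$.* Take $y'=\tilde f_jy$ and apply Lemma 1.

*Case $j=i$ imaginary.* Here $\tilde f$ and $\tilde f^*$ are left and right multiplication by $f$, and $p=\varphi_i(c)=\operatorname{wt}_iy\ge0$.

If $p=0$, every letter $f_r$ of $y$ has $a_{ir}=0$. So $f$ commutes with $y$, and $fyf^l=yf^{l+1}$.

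If $p>0$, take $y'=Dy\equiv fy$. Then $fyf^l=y'f^l+v^pyf^{l+1}\equiv y'f^l$.

*Case $j=i$ real.* First let $0\ne u\in L\cap Y\cap\ker E$ have degree at most $n$. By (5), $z_{k,l}$ is congruent to $(\tilde f^*)^l\tilde f^ku$ modulo $q\Lambda(u)$. The latter vectors therefore generate $\Lambda(u)$, by Nakayama's lemma. So $\Lambda(u)\subset\widehat L$ in degrees at most $n+1$, and in these degrees Lemma 3 holds modulo $q\widehat L$. In particular, $D^{(s)}u\equiv f^{(s)}u$ there for $s\le\operatorname{wt}_iu$.

Write $y=\sum_sD^{(s)}u_s$ as in Lemma 2. Let $r\ge0$ be least such that all $q^ru_s\in L$. Then
$$q^ry\equiv\sum_sf^{(s)}q^ru_s.$$
If $r>0$, the left side lies in $qL$, and (9) contradicts the minimality of $r$. So $r=0$.

Compare this expression for $y$ with the representative (8) of $c$. By (9), $u_s\in qL$ for all $s$ except $k=\varepsilon_i(c)$, and $u_k\notin qL$. With $u=u_k$ and $m=\operatorname{wt}_iu$, we obtain

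$$y\equiv z_{k,0},\qquad yf^{(l)}\equiv z_{k,l},\qquad\varepsilon_i(c)=k,\qquad\operatorname{wt}_ic=m-2k. \tag{11}$$

The condition $\varphi_i(c)>l$ now reads $k+l<m$. So (10) is (5), with $y'=z_{k+1,0}$.

**Step 3: degree $n+1$.** We show that each $\tilde f_jw\in W$ of degree $n+1$ is congruent to an element of $W^*$. For $n=0$ this is clear, so let $n\ge1$.

By (A), $\bar w\in\tilde f_i^*B$ for some $i$. Then $\tilde e_i^*\bar w\ne0$, so the representative $yf_i^{(l)}$ of $\bar w$ has $l\ge1$. By (10),
$$\tilde f_jw\equiv\tilde f_i^*x,\qquad\text{where }x=y'f_i^{(l-1)}\text{ or }x=yf_i^{(l)}.$$
In both cases $x$ has degree $n$ and represents an element of $B=B^*$. Thus $x$ is congruent to an element of $W^*$, and so is $\tilde f_i^*x$.

In degree $n+1$ we therefore have $\widehat L=L^*+q\widehat L$. Nakayama's lemma gives $\widehat L=L^*$, and applying $*$ gives $\widehat L=L$. The congruences just proved now say that $B\subset B^*$, so $B=B^*$. This is (A). Since $\widehat L=L$, formula (10) for arbitrary $i$ and $j$ gives (S). ∎

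Consequently, Steps 1 and 2 hold in all degrees, with $\widehat L=L$.

## 5. Proof of the theorem

**(a)** After Proposition 4 and Step 1, only the linear independence of $B$ remains. Take a homogeneous relation $\sum_b\gamma_bb=0$ of positive degree. The operator $\tilde e_j$ maps $\tilde f_jB$ injectively into $B$ and kills the rest of $B$. By induction on degree, $\gamma_b=0$ for all $b\in\tilde f_jB$. Every $b$ of positive degree lies in some $\tilde f_jB$, so the relation is trivial.

**(b)** Represent $b$ by $yf_i^{(l)}$ as in (S), and set

$$\Psi_i(b)=c\otimes b_i(-l),\qquad c=\bar y.$$

This is well defined, because $l=\max\{r:(\tilde e_i^*)^rb\ne0\}$ and $c=(\tilde e_i^*)^lb$. It is injective, because $b=(\tilde f_i^*)^lc$. It preserves weights, and its image is $B^0\otimes B_i$, where $B^0=\{c\in B:\tilde e_i^*c=0\}$. By (10) and (3), it commutes with every $\tilde f_j$.

*The operators $\tilde e_j$.* Commutation with $\tilde f_j$ gives $\Psi_i(\tilde e_jb)=\tilde e_j\Psi_i(b)$ when $\tilde e_jb\ne0$. Conversely, suppose that $\tilde e_j\Psi_i(b)=c'\otimes b_i(-l')$ is nonzero. Then $c=c'$ or $c=\tilde f_jc'$. By (10), $\tilde f_j$ never decreases the exponent in (S), so $c'\in B^0$. Hence $c'\otimes b_i(-l')=\Psi_i(b')$ for some $b'$. Injectivity gives $b=\tilde f_jb'$, so $\tilde e_jb\ne0$.

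*The functions $\varepsilon_j$ and $\varphi_j$.* It suffices to check $\varepsilon_j$.

- If $j\ne i$, then $\varepsilon_j(b)=\varepsilon_j(c)=\varepsilon_j(\Psi_ib)$, by Lemma 1.
- If $j=i$ is imaginary, then $\varepsilon_i(\Psi_ib)=\max(0,-\operatorname{wt}_ic)=0=\varepsilon_i(b)$.
- If $j=i$ is real, then (11) and (4) give
$$\varepsilon_i(b)=k+(k+l-m)_+=\max(\varepsilon_i(c),\,l-\operatorname{wt}_ic)=\varepsilon_i(\Psi_ib).$$

*Uniqueness.* A strict embedding must send $1$ to $1\otimes b_i(0)$, the only element of weight $0$. This determines it, since the $\tilde f_j$ generate $B$ from $1$. ∎

## 6. The two characterizations

The proof of the theorem is complete. This section recovers the two applications in [JKKS, §4], still without the grand loop.

**Corollary 5** (cf. [JKKS, Theorem 4.1]). *Let $X$ be a crystal with weights in $-\sum_i\mathbb Z_{\ge0}\alpha_i$. Let $x_0\in X$ have weight $0$, with $\varepsilon_i(x_0)=0$ for all $i$. Suppose that every $x\ne x_0$ has $\tilde e_ix\neq0$ for some $i$, and that there is a strict embedding $X\to X\otimes B_i$ for every $i$. Then $X\cong B(\infty)$, with $x_0\mapsto1$.*

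The normalization $\varepsilon_i(x_0)=0$ appears in [KS] but is not stated in [JKKS]. It cannot be dropped: the one-element crystal of weight $0$ with all $\varepsilon_i=\varphi_i=1$ satisfies the other hypotheses.

*Proof* (following [KS, JKKS]). Every element of $X$ is obtained from $x_0$ by a word in the $\tilde f_j$. So $x_0$ is the only element of weight $0$, and the embeddings send it to $x_0\otimes b_i(0)$.

Fix $n$ and a finite set $J\subset I$. Iteration gives a strict embedding
$$X\to X\otimes B_{i_N}\otimes\dots\otimes B_{i_1},$$
bracketed from the left, where the indices form $n$ blocks, each listing $J$. Every initial segment $x_0\otimes b_{i_N}(0)\otimes\dots\otimes b_{i_t}(0)$ has $\varphi_j=0$. If such a segment contains a factor $b_j(0)$, then $\tilde f_j$ acts on the segment at the rightmost such factor.

By induction, a word of length $r\le n$ with letters in $J$ changes only the rightmost $r$ blocks. The result is nonzero, and its entries, weight and $\varepsilon$-values do not depend on $X$. By the theorem, the same applies to $B(\infty)$. Hence $\tilde f_{j_1}\cdots\tilde f_{j_r}x_0\mapsto\tilde f_{j_1}\cdots\tilde f_{j_r}1$ is a well-defined isomorphism. ∎

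For a dominant integral weight $\lambda$, let $V(\lambda)$ be the irreducible highest weight module. Its Kashiwara operators $\hat e_i,\hat f_i$ shift $s$ in the decomposition $y=\sum_sf_i^{(s)}u_s$. Here $e_iu_s=0$, and $u_s=0$ whenever $f_i^{(s)}u_s=0$ [JKK, §4]. Words in the $\hat f_i$, applied to the highest weight vector, generate $L(\lambda)$, and their nonzero classes form $B(\lambda)$.

Let $T_\lambda=\{t_\lambda\}$ have weight $\lambda$ and all $\varepsilon_i=-\infty$. Let $C=\{\mathbf c\}$ have weight $0$ and all $\varepsilon_i=0$.

**Corollary 6** (cf. [JKKS, Theorem 4.2]). *$(L(\lambda),B(\lambda))$ is a crystal basis, and $B(\lambda)$ is isomorphic to the connected component of $1\otimes t_\lambda\otimes\mathbf c$ in $B(\infty)\otimes T_\lambda\otimes C$.*

*Proof.* We use the familiar device of enlarging the Cartan datum; compare [FL]. Adjoin an index $o$ with
$$s_o=1,\qquad a_{oo}=0,\qquad a_{io}=-\lambda(h_i),\qquad a_{oi}=s_ia_{io}.$$
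Write $U',L',B'$ for the enlarged objects. The indices $i,j$ still range over $I$.

*The set.* Let $X$ consist of the $b\in B'$ of degree one in $f_o$ with all $\tilde e_i^*b=0$. If $b\in X$ and $\tilde e_jb\ne0$, then (10) shows that $\tilde e_jb\in X$ and $\varphi_j(\tilde e_jb)>0$.

Every $b\in X$ other than $\bar f_o$ has some $\tilde e_jb\ne0$. Otherwise $b=\tilde f_ob'$ with $1\ne b'\in B$. Then $\tilde e_i^*b'\ne0$ for some $i$, and Lemma 1 gives $\tilde e_i^*b\ne0$, a contradiction.

*The module.* Use the coproduct $\Delta e_i=e_i\otimes K_i^{-1}+1\otimes e_i$, $\Delta f_i=f_i\otimes1+K_i\otimes f_i$. On $\bigcap_iY_i\subset U'$, the adjoint actions of $f_i$ and $e_i$ are the operators $D$ and $-K^{-1}E/(v-v^{-1})$ of §2. They preserve this intersection, by §2 and because $Y_j$ is a subalgebra containing $f_i$ for $j\ne i$. Assigning weight $\lambda$ to $f_o$, we see that it generates a highest weight module $V$.

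Put $N=V\cap L'$. Every $\tilde e_i^*$ kills $V$, so $N/qN\subset\mathbb QX$. By the preceding paragraph, the only vectors of $\mathbb QX$ killed by all $\tilde e_j$ are the multiples of $\bar f_o$. Hence $V$ has no singular vectors below weight $\lambda$, and $V\cong V(\lambda)$.

*The lattice.* Let $y=\sum_sD^{(s)}u_s$ be the string decomposition of $y\in N$, where $D^{(s)}=D^s$ for imaginary $i$. The minimal-$r$ argument of Step 2 gives $u_s\in N$ and $y\equiv\sum_sf^{(s)}u_s$. It also applies to imaginary $i$: for $u\in L'$ we have $D^su\equiv f^su$ if $\operatorname{wt}_iu>0$, and $Du=0$ if $\operatorname{wt}_iu=0$.

Thus $\hat e_i,\hat f_i$ preserve $N$, and $\hat e_i=\tilde e_i$ modulo $q$. If $\bar y=b\in X$, only one $u_s$ survives modulo $q$. It follows that $\varphi_i(b)\ge0$, that $\hat f_ib=\tilde f_ib$ if $\varphi_i(b)>0$, and that $\hat f_ib=0$ if $\varphi_i(b)=0$. The nonzero classes obtained from $f_o$ by the $\hat f_i$ are therefore exactly $X$. By Nakayama's lemma $L(\lambda)=N$, so $(L(\lambda),B(\lambda))=(N,X)$ is a crystal basis.

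*The embedding.* The map $\Psi_o$ sends $X$ into $B\otimes b_o(-1)$, which for the indices in $I$ is $B\otimes T_\lambda$. Tensoring with $C$ deletes exactly the $i$-arrows starting where $\varphi_i\le0$. It leaves $\varepsilon_i,\varphi_i$ unchanged where $\varphi_i\ge0$. So we obtain a strict embedding of the connected crystal $B(\lambda)$ into $B\otimes T_\lambda\otimes C$, sending $\bar f_o$ to $1\otimes t_\lambda\otimes\mathbf c$. ∎
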